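\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}

\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\s{\sigma} \def\e{\varepsilon}
\def\la{\langle} \def\ra{\rangle}
\def\FF{\mathbb{F}} \def\ZZ{\mathbb{Z}} \def\EE{\mathbb{E}}
\def\cS{\mathcal{S}} \def\cI{\mathcal{I}} \def\cX{\mathcal{X}}
\def\PSL{{\rm PSL}} \def\PSU{{\rm PSU}} \def\SU{{\rm SU}}
\def\SO{{\rm SO}} \def\PSO{{\rm PSO}} \def\PG{{\rm PG}}
\def\Aut{{\rm Aut}} \def\tr{{\rm tr}}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill $\Box$\vskip 3mm}

\begin{document}

\begin{center}
{\bf\large A Short Proof of a Common Neighbor Theorem for\\
Primitive Groups with Socle $\PSU(3,q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
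In the Saxl graph of a permutation group, two points are joined when only the identity fixes both. The Burness--Giudici problem asks whether any two vertices have a common neighbor when the group is primitive of base size $2$.

Let $G$ be primitive with socle $\PSU(3,q)$, $q\ge7$ odd, and with a point stabilizer containing $\PSO(3,q)$. Chen, Du and Li answered the question positively for $G=\PSU(3,q)$, and for the larger groups $G$ when $\sqrt q\ge17$ (or $\sqrt q\ge45$, if $3\mid q+1$). We give a short proof of their theorem, in which $\sqrt q\ge17$ always suffices. Adjacency is detected by the trace of a product of two semilinear involutions, and the count of common neighbors reduces to Weil's bound and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. A subset of $\Omega$ is a {\em base} if no nonidentity element of $G$ fixes all its points, and $b(G)$ denotes the least size of a base. When $b(G)=2$, the bases of size $2$ are the edges of a graph $\Sigma(G)$ on $\Omega$. Burness and Giudici \cite{BG} named it the {\em Saxl graph} and made the following prediction.

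\begin{conj}$($BG-Conjecture$)$
Any two vertices of $\Sigma(G)$ have a common neighbor whenever $G$ is primitive and $b(G)=2$.
\end{conj}

Besides the families treated in \cite{BG}, the statement is known for almost simple groups with soluble point stabilizers \cite{BH} and for groups with socle $\PSL(2,q)$ \cite{BH,CD}. Rizzoli and Thomas \cite{RT} have found counterexamples of affine, product and twisted wreath type, but they conjecture that there is no almost simple one. The Ree and Suzuki groups are studied by Chen and Du \cite{CD2}, and the groups with socle $\PSU(3,q)$ by Chen, Du and Li \cite{CDL1,CDL}.

The paper \cite{CDL} is devoted to stabilizers of type $\SO(3,q)$. Here a vertex is adjacent to only about a third of $\Omega$, so two neighborhoods need not meet for reasons of size. The proof in \cite{CDL} determines all suborbits, sorts the vertices by the intersections of three stabilizers, and estimates the resulting classes through several absolute irreducibility arguments. We prove the main theorem of that paper without these steps, in the following form.

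\begin{theorem}\label{main}
Let $q=p^m\ge7$ with $p$ an odd prime. Let $G$ be a primitive group with socle $T=\PSU(3,q)$ whose point stabilizer $M$ contains $M_0=\PSO(3,q)\cong\SO(3,q)$. Then $G=T\rtimes\ZZ_{m_1}$ and $M=M_0\rtimes\ZZ_{m_1}$ for a divisor $m_1$ of $2m$, and $b(G)=2$. Any two vertices of $\Sigma(G)$ have a common neighbor if {\rm (i)} $m_1=1$; or {\rm (ii)} $m_1\ne1$ and $\sqrt q\ge17$.
\end{theorem}

This contains \cite[Theorem 1.2]{CDL}, which requires $\sqrt q\ge45$ in case (ii) when $3\mid q+1$. As in \cite{CDL}, the common neighbor property is left undecided for $m_1\ne1$ and $\sqrt q<17$. We use no result of \cite{CDL} and no computer calculation. Apart from basic facts on forms over finite fields, we quote only Propositions~\ref{max}, \ref{weil} and \ref{galois}.

Several ideas are borrowed. Baer subplanes, and Weil's bound applied to discriminants of cubics, already appear in \cite{CDL}. In case (i) we search the same family of vertices as \cite[Section 2]{CDL}, though by a different argument. Our involutions and our trace discriminant are finite analogues of real reflections and of Goldman's discriminant in complex hyperbolic geometry \cite{Go,PW}. Studying a two-point stabilizer inside the centralizer of a product of two involutions is a known method (compare \cite{BGS}), and Lemma~\ref{cubic}(1) is a unitary form of Stickelberger's parity argument.

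\vskip 3mm
\noindent{\bf Outline of the proof of Theorem~\ref{main}}:
We represent vertices by semilinear involutions. Two of them form a base for $T$ if their product is regular unipotent or has an irreducible characteristic polynomial. In Section 2 we determine the pairs $(G,M)$ and settle case (i) by a pigeonhole argument (Theorem~\ref{main1}). For case (ii) (Theorem~\ref{main2}), we detect irreducibility by a function $1-\rho-\chi$ of the trace, where $\rho+1$ counts roots and $\chi$ is the quadratic character of the discriminant. Section 3 reduces the problem to two correlation estimates. The one for $\chi$, in Section 4, comes from Weil's bound. Only a lower bound is needed, and degenerate character sums have the favorable sign, so no irreducibility has to be checked. The one for $\rho$, in Section 5, comes from counting the Baer subplanes through two points.

\section{$G=\PSU(3,q)$ and $M=\SO(3,q)$}

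We prove the following theorem in Section~\ref{proof1}. The preparations in Sections~\ref{action} and \ref{cubics} serve for both cases of Theorem~\ref{main}.

\begin{theorem}\label{main1}
Let $q\ge7$ be odd, and let $T$ act on the cosets of $M_0$. Then $b(T)=2$ and any two vertices of $\Sigma(T)$ have a common neighbor.
\end{theorem}

\subsection{A description of the action by involutions}\label{action}

Write $\bar a=a^q$ for $a\in\FF_{q^2}$. Fix $i\ne0$ with $\bar i=-i$, and set $\theta=i^2\in\FF_q$. Let $V$ be the space of columns $\FF_{q^2}^3$, with standard basis $e_1,e_2,e_3$ and Hermitian form $(x,y)=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. The center $Z$ of $\SU(3,q)$ consists of the scalars $z$ with $z^d=1$, where $d=(3,q+1)$. Let $\phi$ raise each coordinate to the $p$th power, and set $\s_0=\phi^m$. Up to conjugacy in $\Aut(T)$, the group $M_0$ is the image in $T$ of the centralizer $\SO(3,q)$ of $\s_0$ in $\SU(3,q)$.

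\begin{prop}{\rm\cite[Table 8.5]{BHR}}\label{max}
For odd $q\ge7$, the subgroup $M_0$ is maximal in $T$, and its normalizer in $\Aut(T)$ is $M_0\rtimes\la\phi\ra$.
\end{prop}

In Theorem~\ref{main} the socle is transitive, so $G=TM$ and $M\cap T=M_0$. Hence $M=M_0\rtimes C$ and $G=T\rtimes C$ for some $C\le\la\phi\ra\cong\ZZ_{2m}$. This is the first assertion of that theorem.

Let $\cS$ be the set of involutions in the coset $\SU(3,q)\s_0$. Each $\s\in\cS$ satisfies
\begin{equation}\label{anti}
\s(ax)=\bar a\,\s x,\quad (\s x,\s y)=\overline{(x,y)},\quad
\det(\s x,\s y,\s z)=\overline{\det(x,y,z)}.
\end{equation}
Its fixed vectors form an $\FF_q$-space $W$ with $V=W\oplus iW$, and on $W$ both the form and $\det$ take values in $\FF_q$. A basis $x,y,z$ of the orthogonal space $W$ has Gram determinant $-\det(x,y,z)^2$, so $W$ has a basis with the same Gram matrix as $e_1,e_2,e_3$. This basis has determinant $\pm1$, and by negating it we may assume that the determinant is $1$. Thus $\SU(3,q)$ is transitive on $\cS$ by conjugation, and $|\cS|=q^2(q^3+1)$. We may therefore take
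$$\Omega=\{Z\s\mid\s\in\cS\},$$
with $G\le T\la\phi\ra$ acting by conjugation.

The points of $\PG(2,q^2)$ fixed by $\s$ are those spanned by vectors of $W$. They form a Baer subplane $P(\s)$ with $q^2+q+1$ points. Its $q+1$ isotropic points form a conic, on which the centralizer of $\s$ in $\SU(3,q)$ is transitive.

For $\a,\s\in\cS$ set $t(\a,\s)=\tr(\a\s)$. An element of $\SU(3,q)$ with trace $t$ has an inverse with trace $\bar t$, so its characteristic polynomial is
$$c_t(X)=X^3-tX^2+\bar tX-1.$$
Let $\cI$ be the set of $t\in\FF_{q^2}$ for which $c_t$ is irreducible over $\FF_{q^2}$.

\begin{lem}\label{base}
Let $\a,\s\in\cS$, $g=\a\s$ and $t=\tr(g)$.
\begin{itemize}
\item[{\rm(1)}] If $t\in\cI$, or if $g$ has minimal polynomial $(X-1)^3$, then $\{Z\a,Z\s\}$ is a base for $T$.
\item[{\rm(2)}] If $t\in\cI$ and $\FF_p(t^d)=\FF_{q^2}$, then $\{Z\a,Z\s\}$ is a base for $T\la\phi\ra$.
\end{itemize}
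\end{lem}
\demo
(1) Let $h\in\SU(3,q)$ fix both vertices. Then $hgh^{-1}=zg$ with $z\in Z$, so $t=zt$. If $d=3$, then $t\ne0$, because $0\notin\cI$ and $p\ne3$. Hence $z=1$. Also $h\a h^{-1}=z'\a$ with $z'\in Z$, and after replacing $h$ by $z'h$ we may assume that $h$ commutes with $\a$.

The minimal polynomial of $g$ has degree $3$, so $h=\sum_j a_jg^j$ for some $a_j\in\FF_{q^2}$. As $\a$ inverts $g$, we get $h=\a h\a=\sum_j\bar a_jg^{-j}$. The last sum is the adjoint of $h$, which is $h^{-1}$. Thus $h^2=1$ in the local ring $\FF_{q^2}[g]$, and so $h=\pm1$. Since $\det h=1$, we have $h=1$.

(2) If $h\in\SU(3,q)\phi^j$ fixes both vertices, then $hgh^{-1}\in Zg$, and taking traces gives $t^{p^j}\in Zt$. So $a\mapsto a^{p^j}$ fixes $t^d$. Hence $\phi^j=1$, and (1) applies.
\qed

To compute traces, we use the following matrices of $\SU(3,q)$:
$$
[a,b]=\begin{pmatrix}1&a&b\\0&1&-\bar a\\0&0&1\end{pmatrix}\ \ (b+\bar b+a\bar a=0),\qquad
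w_r=\begin{pmatrix}0&0&1/\bar r\\0&-\bar r/r&0\\r&0&0\end{pmatrix}\ \ (r\in\FF_{q^2}^*).
$$
The $[a,b]$ form a group $Q$ which fixes $\la e_1\ra$ and is regular on the other $q^3$ isotropic points. Since $[a,b]^{-1}=[-a,\bar b]$, the set $U=\{u\in Q\mid\s_0u\in\cS\}=\{u\in Q\mid\bar u=u^{-1}\}$ consists of the $q^2$ elements
$$u(y,s)=[\,iy,\ \tfrac12\theta y^2+is\,]\qquad(y,s\in\FF_q).$$
The $u(0,s)$ form the center of $Q$. They are the elements of $\SU(3,q)$ which fix every vector of $e_1^\perp$, that is, the transvections with center $\la e_1\ra$.

\begin{lem}\label{trace}
{\rm(1)} The rule $u\mapsto\bar h^{-1}uh$ $(h\in Q)$ defines a transitive action of $Q$ on $U$.

{\rm(2)} The map $(h,r)\mapsto\b=hw_r\s_0h^{-1}$ is a bijection from $Q\times\FF_{q^2}^*$ onto the set of elements of $\cS$ which move $\la e_1\ra$. For $u\in U$,
\begin{equation}\label{formula}
t(\b,\s_0u)=-\bar r/r+r\big(\tfrac12\theta y^2+is\big),\quad\text{where } u(y,s)=\bar h^{-1}uh.
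\end{equation}
\end{lem}
\demo
(1) We have $h^{-1}(\s_0u)h=\s_0\bar h^{-1}uh$, so this is an action on $U$. The stabilizer of $1$ is $Q\cap\SO(3,q)$, which has index $q^2=|U|$ in $Q$.

(2) If $\b$ moves $\la e_1\ra$, there is a unique $h\in Q$ such that $h^{-1}\b h$ interchanges $\la e_1\ra$ and $\la e_3\ra$. Then $h^{-1}\b h=w\s_0$ with $w\in\SU(3,q)$ anti-diagonal. The anti-diagonal elements of $\SU(3,q)$ are the $w_r$, and each $w_r\s_0$ is an involution. Finally, $h^{-1}(\b\s_0u)h=w_ru(y,s)$, which has the stated trace.
\qed

\subsection{The characteristic polynomials}\label{cubics}

Let $\eta$ be the quadratic character of $\FF_q$, with $\eta(0)=0$. The discriminant of $c_t$ is
$$\Delta(t)=(t\bar t\,)^2-4(t^3+\bar t^{\,3})+18t\bar t-27\in\FF_q.$$
Let $n(t)$ be the number of distinct roots $\xi$ of $c_t$ with $\xi^{q+1}=1$, and set
$$\rho(t)=n(t)-1,\qquad \chi(t)=\eta(\Delta(t)),\qquad F(t)=1-\rho(t)-\chi(t).$$
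We need the Hasse--Weil bound for the curve $Y^2=B(X)$.

\begin{prop}{\rm(see \cite[Theorem 5.2.3]{St})}\label{weil}
If $B\in\FF_q[X]$ is monic and squarefree of even degree $l\ge2$, then
$\big|1+\sum_{s\in\FF_q}\eta(B(s))\big|\le(l-2)\sqrt q$.
\end{prop}

\begin{lem}\label{oneside}
Let $k\ge1$, $a_1,\dots,a_k\in\FF_{q^2}^*$ and $b_1,\dots,b_k\in\FF_{q^2}$. Then
$$\sum_{s\in\FF_q}\ \prod_{j=1}^k\chi(a_js+b_j)\ge-(4k-2)\sqrt q-1.$$
\end{lem}
\demo
For $s\in\FF_q$, the value $\Delta(a_js+b_j)$ is given by a quartic polynomial in $s$ over $\FF_q$ whose leading coefficient is the square $(a_j\bar a_j)^2$. The product of these quartics is therefore $A^2B$, with $A,B\in\FF_q[X]$ and $B$ monic and squarefree. If $B=1$, the sum is nonnegative. Otherwise $B$ has degree $4k-2e$, where $e=\deg A$, and Proposition~\ref{weil} shows that the sum is at least $-(4k-2e-2)\sqrt q-1-e$.
\qed

In the next lemma we regard $\FF_{q^2}$ as an affine plane over $\FF_q$.

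\begin{lem}\label{cubic}
{\rm(1)} $F=3$ on $\cI$, $F=1$ on the $d$-element set $3Z$, and $F=0$ elsewhere.

{\rm(2)} $3|\cI|=q^2-q+1-d$, and so $\sum_tF(t)=q^2-q+1$.

{\rm(3)} $\sum_tn(t)=q^2+q$ and $\sum_t\rho(t)^2=q^2$.

{\rm(4)} An affine line contains at most $(\sqrt q+1)^2/3$ points of $\cI$.
\end{lem}
\demo
(1) The map $\xi\mapsto\xi^{-q}$ induces a permutation $\pi$ of the roots of $c_t$ which preserves multiplicities and has $n(t)$ fixed points. Its square is $\xi\mapsto\xi^{q^2}$, so $t\in\cI$ if and only if $\pi$ is a $3$-cycle.

Suppose that the roots $\xi_1,\xi_2,\xi_3$ are distinct, and set $\delta=\prod_{j<k}(\xi_j-\xi_k)$. Since $\xi_1\xi_2\xi_3=1$, inverting all roots changes $\delta$ to $-\delta$. Hence $\delta^q=-{\rm sgn}(\pi)\delta$, and $\chi(t)=\delta^{q-1}=-{\rm sgn}(\pi)$. Thus $F(t)=2-n(t)+{\rm sgn}(\pi)$, which is $3$ for a $3$-cycle and $0$ otherwise.

If there is a repeated root, then $\pi=1$ and $\chi(t)=0$. So $F(t)=0$ unless $c_t=(X-z)^3$, in which case $F(t)=1$. This occurs exactly for $t=3z$ with $z\in Z$.

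(2) An irreducible $c_t$ has distinct roots $\xi,\xi^{-q},\xi^{q^2}$, so $\xi^{q^2-q+1}=1\ne\xi^{q+1}$. There are $q^2-q+1-d$ such elements $\xi$. Conversely, for each of them, $\xi\mapsto\xi^{-q}$ has an orbit $\xi_1,\xi_2,\xi_3$ of length $3$ with product $1$. Its sum $t$ lies in $\FF_{q^2}$ and satisfies $\bar t=\sum_j\xi_j^{-1}$, so $c_t=\prod_j(X-\xi_j)$.

(3) For $\xi^{q+1}=1$, the condition $c_t(\xi)=0$ reads $\bar t-\xi t=\bar\xi-\xi^2$. It defines the affine line $\ell_\xi$ through $\xi$ with direction $\{t\mid\bar t=\xi t\}$. No two of these $q+1$ lines are parallel, and $t$ lies on $n(t)$ of them. Hence $\sum_tn(t)=\sum_tn(t)(n(t)-1)=q^2+q$. Now use $\rho^2=n(n-1)-n+1$.

(4) A line $L$ meets at least $q$ of the lines $\ell_\xi$, so $\sum_{t\in L}\rho(t)\ge0$. By (1) and Lemma~\ref{oneside} with $k=1$, we get $3|\cI\cap L|\le\sum_{t\in L}F(t)\le q+2\sqrt q+1$.
\qed

\subsection{The proof of Theorem~\ref{main1}}\label{proof1}

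\demo
It suffices to find a vertex which forms a base with each of two given distinct vertices $Z\a$ and $Z\b$. The linear map $\a\b$ is not scalar, so it cannot fix four points of a conic. Hence $\b$ moves an isotropic point of $P(\a)$. We may assume that $\a=\s_0$ and that this point is $\la e_1\ra$. Write $\b=hw_r\s_0h^{-1}$ as in Lemma~\ref{trace}.

Consider the elements $\s=\s_0u(y,s)$ with $y\ne0$. For each of them $\a\s=u(y,s)$ has minimal polynomial $(X-1)^3$. By Lemma~\ref{base}(1), we only need one with $t(\b,\s)\in\cI$. Suppose that there is none.

Partition $\FF_{q^2}$ into the $q$ parallel lines
$$L_c=-\bar r/r+r\big(\tfrac12\theta c+i\FF_q\big)\qquad(c\in\FF_q).$$
The permutation $u\mapsto\bar h^{-1}uh$ of $U$ adds a constant $y_0$ to the parameter $y$. By Eq(\ref{formula}), the traces $t(\b,\s)$ therefore cover every line $L_{y^2}$ with $y\ne y_0$. A nonzero square has two square roots, so $\cI$ misses $L_c$ for every nonzero square $c$. It also misses $L_0$, which consists of the traces of the matrices $w_ru(0,s)$, all having the eigenvector $e_2$.

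Thus $\cI$ lies on $(q-1)/2$ lines. For $q\ge7$ we have $(\sqrt q+1)^2\le1.9q$, so Lemma~\ref{cubic} gives
$$q^2-q-2\le3|\cI|\le\tfrac12(q-1)(\sqrt q+1)^2\le0.95(q^2-q).$$
This is impossible, as $q^2-q\ge42$.
\qed

\section{$\PSU(3,q)<G$ and $\SO(3,q)<M$}

The rest of Theorem~\ref{main} is contained in the next statement.

\begin{theorem}\label{main2}
Let $T\le G\le T\la\phi\ra$ act on $\Omega$, where $q\ge7$ is odd. Then $b(G)=2$. If $\sqrt q\ge17$, then any two vertices of $\Sigma(G)$ have a common neighbor.
\end{theorem}

For $\a\in\cS$ and a real function $\psi$ on $\FF_{q^2}$, define $\psi_\a(\s)=\psi(t(\a,\s))$. Let $\EE$ denote the average over $\s\in\cS$, and set $\e=1/(q^2-q+1)$. We first show that traces are almost uniformly distributed, and that few of them are affected by field automorphisms.

\begin{lem}\label{uniform}
Let $\a\in\cS$, and let $\psi:\FF_{q^2}\to[0,c]$ have average $\mu$. Then $(1-\e)\mu\le\EE(\psi_\a)\le\mu+c\e$. In particular,
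\begin{equation}\label{moments}
\EE(F_\a)\ge1-\frac1q,\qquad \EE\big((F_\a-1)^2\big)\le2,\qquad
\EE(\rho_\a)\ge0,\qquad \EE(\rho_\a^2)\le1.1.
\end{equation}
\end{lem}
\demo
We may assume that $\a=\s_0$. There are $q^3(q^2-1)=(1-\e)|\cS|$ elements $\s$ which move $\la e_1\ra$, and it suffices to show that on these $t(\s,\s_0)=\overline{t(\s_0,\s)}$ takes all values equally often. By Lemma~\ref{trace} with $u=1$, all triples $(r,y,s)$ occur equally often in Eq(\ref{formula}). Let $r=r_0a$ run over a coset $r_0\FF_q^*$. The trace is then
$$-\bar r_0/r_0+r_0\big(\tfrac12\theta ay^2+ias\big)\qquad(a\in\FF_q^*,\ y,s\in\FF_q).$$
As $ay^2$ takes each value in $\FF_q$ exactly $q-1$ times, this expression takes each value in $\FF_{q^2}$ exactly $q-1$ times.

For Eq(\ref{moments}), use Lemma~\ref{cubic}. Taking $\psi=F$, $n$ and $\rho^2$ gives $\EE(F_\a)\ge1-1/q$, $\EE(n_\a)\ge(1-\e)(1+1/q)\ge1$ and $\EE(\rho_\a^2)\le1+4\e\le1.1$. Finally, $(F-1)^2$ equals $4$ on $\cI$ and is at most $1$ elsewhere, so $\EE((F_\a-1)^2)\le1+3(|\cI|/q^2+\e)\le2-1/q+3\e\le2$.
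\qed

\begin{lem}\label{except}
The set $\cX=3Z\cup\{t\in\cI\mid\FF_p(t^d)\ne\FF_{q^2}\}$ has fewer than $4q^{2/3}$ elements.
\end{lem}
\demo
If $t^d\in\FF_q$, then $\bar t=zt$ for some $z\in Z$, so $c_t(z)=0$ and $t\notin\cI$. For $t\in\cX\cap\cI$, the degree of $\FF_{q^2}$ over $\FF_p(t^d)$ is therefore odd and at least $3$. Hence $\FF_p(t^d)$ has order $p^{2j}\le q^{2/3}$ with $j\ge1$. Each such $j$ accounts for at most $dp^{2j}$ elements of $\cX$, and we let $j=0$ account for $3Z$. Summing the geometric series gives $|\cX|\le\frac98dq^{2/3}<4q^{2/3}$.
\qed

\noindent{\bf Proof of Theorem~\ref{main2}}\hskip10pt
By Lemmas~\ref{base}(2) and \ref{cubic}(1),
\begin{equation}\label{criterion}
F_\a(\s)\ne0\ \text{ and }\ t(\a,\s)\notin\cX\quad\Longrightarrow\quad\{Z\a,Z\s\}\text{ is a base for }G.
\end{equation}
The function $F$ is nonzero at $|\cI|+d\ge(q^2-q+3)/3$ points, and this exceeds $4q^{2/3}$ for $q\ge7$. Every element of $\FF_{q^2}$ occurs as a trace $t(\a,\s)$, by Lemma~\ref{uniform}. Hence $b(G)=2$.

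Now let $\sqrt q\ge17$ and $Z\a\ne Z\b$. Theorems~\ref{chichi} and \ref{psirho} below state that
$$\EE(\chi_\a\chi_\b)\ge-\frac6{\sqrt q}-\frac2q\qquad\text{and}\qquad
|\EE(\psi_\a\rho_\b)|\le\frac4{\sqrt q}\,\EE(\psi_\a^2)^{1/2}$$
for every real function $\psi$. From $F-1=-\rho-\chi$ we obtain the identity
$$F_\a F_\b=(F_\a+F_\b-1)-(F_\a-1)\rho_\b+\chi_\b\rho_\a+\chi_\a\chi_\b.$$
Averaging it, and using Eq(\ref{moments}) and $|\chi|\le1$, we get
$$\EE(F_\a F_\b)\ge\Big(1-\frac2q\Big)-\frac{4\sqrt2}{\sqrt q}-\frac4{\sqrt q}-\Big(\frac6{\sqrt q}+\frac2q\Big)
\ge1-\frac{10+4\sqrt2}{17}-\frac4{289}>0.06.$$

Suppose that $Z\a$ and $Z\b$ have no common neighbor. By Eq(\ref{criterion}), $F_\a F_\b$ vanishes at $\s$ unless $t(\a,\s)$ or $t(\b,\s)$ lies in $\cX$. Since $F_\a F_\b\le9$, Lemmas~\ref{uniform} and \ref{except} give
$$\EE(F_\a F_\b)\le18\,(4q^{-4/3}+\e)<0.04,$$
a contradiction.
\qed

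\section{A lower bound of $\EE(\chi_\a\chi_\b)$}

The first estimate is obtained by summing along groups of transvections.

\begin{theorem}\label{chichi}
For all $\a,\b\in\cS$ we have $\EE(\chi_\a\chi_\b)\ge-6/\sqrt q-2/q$.
\end{theorem}
\demo
Choose uniformly a pair $(\s,v)$, where $\s\in\cS$ and $v$ is an isotropic point of $P(\s)$. The group $\SU(3,q)$ is transitive on these pairs, so $\s$ is uniform on $\cS$ and $v$ is uniform on the $q^3+1$ isotropic points. The event $v\in P(\a)\cup P(\b)$ has probability at most $2(q+1)/(q^3+1)\le1/q$, so it contributes at least $-1/q$ to the average.

Now fix $v\notin P(\a)\cup P(\b)$, and let $R$ be the group of transvections with center $v$. Given $\s\in\cS$ fixing $v$, we may conjugate so that $\s=\s_0$ and $v=\la e_1\ra$. Then $\s R=\{\s_0u(0,s)\mid s\in\FF_q\}\subseteq\cS$. Thus the elements of $\cS$ fixing $v$ are partitioned into cosets $\s R$ of size $q$.

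Since $u(0,s)$ is central in $Q$, Eq(\ref{formula}) gives $t(\b,\s_0u(0,s))=t(\b,\s_0)+irs$ with $r\ne0$, and similarly for $\a$. By Lemma~\ref{oneside} with $k=2$, the average of $\chi_\a\chi_\b$ on each coset is at least $-6/\sqrt q-1/q$. The theorem follows.
\qed

\section{An upper bound of $|\EE(\psi_\a\rho_\b)|$}

In this section $\sqrt q\ge17$. The second estimate holds because $\psi_\a$ is invariant under the centralizer of $\a$, whereas the translates of $\rho_\b$ under this group have an average of small norm.

\begin{theorem}\label{psirho}
Let $\a,\b\in\cS$ with $Z\a\ne Z\b$, and let $\psi$ be a real function on $\FF_{q^2}$. Then $\EE(\psi_\a\rho_\b)^2\le\frac{16}q\,\EE(\psi_\a^2)$.
\end{theorem}

The proof uses Lemma~\ref{cov} below and a theorem of Galois.

\begin{prop}{\rm\cite[Satz II.8.28]{Hu}}\label{galois}
For $q>11$, every proper subgroup of $\PSL(2,q)$ has index at least $q+1$.
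\end{prop}

\noindent{\bf Proof of Theorem~\ref{psirho}}\hskip10pt
Let $K\cong\SO(3,q)$ be the centralizer of $\a$ in $\SU(3,q)$. Its derived subgroup $K'\cong\PSL(2,q)$ is perfect and absolutely irreducible on $V$. If $K'$ fixed $Z\b$, then $k\mapsto k\b k^{-1}\b$ would be a homomorphism $K'\to Z$, hence trivial. Then $K'$ would centralize $\a\b$, which is not scalar, contrary to Schur's lemma. By Proposition~\ref{galois}, the $K$-orbit of $Z\b$ therefore has length at least $q+1$.

Set $\tilde\rho=|K|^{-1}\sum_{k\in K}\rho_{k\b k^{-1}}$. Conjugation by $K$ permutes $\cS$ and preserves $\psi_\a$, so $\EE(\psi_\a\rho_\b)=\EE(\psi_\a\tilde\rho)$. Now $\EE(\tilde\rho^{\,2})$ is the average of $\EE(\rho_\g\rho_{\g'})$ over all pairs $\g,\g'$ of $K$-conjugates of $\b$. The pairs with $Z\g=Z\g'$ form a proportion at most $1/(q+1)$, and for them $\EE(\rho_\g\rho_{\g'})\le\frac12\EE(\rho_\g^2+\rho_{\g'}^2)\le1.1$ by Eq(\ref{moments}). For the other pairs, Lemma~\ref{cov} gives $\EE(\rho_\g\rho_{\g'})\le14.1/q$. Hence $\EE(\tilde\rho^{\,2})\le16/q$, and the Cauchy--Schwarz inequality finishes the proof.
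\qed

It remains to prove Lemma~\ref{cov}, for which we count the involutions fixing two points. A line of $\PG(2,q^2)$ is {\em tangent} if it is $v^\perp$ for an isotropic point $v$.

\begin{lem}\label{two}
For points $x,y$ of $\PG(2,q^2)$, let $N(x,y)$ be the number of $\s\in\cS$ fixing both. Then $N(x,x)=q^2(q+1)$. For $x\ne y$,
$$N(x,y)\le(q+1)+2q\,\tau(x,y)+3q^2\,\omega(x,y),$$
where $\tau$ and $\omega$ are the indicator functions of the conditions that the line $xy$ is tangent and that $x\perp y$, respectively.
\end{lem}
\demo
The group $\SU(3,q)$ is transitive on the $q^3+1$ isotropic points and on the $q^2(q^2-q+1)$ nonisotropic points. Each $P(\s)$ contains a proportion $\e$ of both sets, so $N(x,x)=\e|\cS|=q^2(q+1)$.

Let $x\ne y$. If $\s$ fixes both points, then it fixes vectors $a$ and $b$ spanning $x$ and $y$, and $(a,b)\in\FF_q$. Consider all spanning pairs $a,b$ with $(a,b)\in\FF_q$, each vector being taken up to a factor in $\FF_q^*$. Simultaneous multiplication by $\zeta\in\FF_{q^2}^*/\FF_q^*$ divides these pairs into classes of size $q+1$. There are $q+1$ classes if $x\perp y$, and there is one otherwise. It suffices to show that a class accounts for at most $q+1$ elements $\s$ if $xy$ is not tangent, and for at most $3q$ if it is.

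Define the vector $a\times b$ by $(w,a\times b)=\det(a,b,w)$ for all $w\in V$. It spans $\la a,b\ra^\perp$, and $\zeta a\times\zeta b=\bar\zeta^{\,2}(a\times b)$. By Eq(\ref{anti}), any $\s\in\cS$ fixing $a$ and $b$ also fixes $a\times b$. If $xy$ is not tangent, then $a,b,a\times b$ is a basis of $V$, so each pair accounts for at most one $\s$.

If $xy$ is tangent, then $a\times b\in\la a,b\ra$, so $\s$ can exist only if $a\times b\in\FF_qa+\FF_qb$. If both $a,b$ and $\zeta a,\zeta b$ satisfy this condition, then $\bar\zeta^{\,2}/\zeta\in\FF_q$, that is, $\zeta^3\in\FF_q$. So at most three pairs in a class occur. Two elements of $\cS$ fixing $a$ and $b$ differ by one of the $q$ transvections with center $\la a\times b\ra$, which gives the bound $3q$.
\qed

\begin{lem}\label{cov}
If $\b,\g\in\cS$ and $Z\b\ne Z\g$, then $\EE(\rho_\b\rho_\g)\le14.1/q$.
\end{lem}
\demo
Let $\xi$ be an eigenvalue of $\b\s$ with $\xi\bar\xi=1$. As $\s$ inverts $\b\s$, it preserves the $\xi$-eigenspace, and so it fixes a nonzero vector $a$ there. Then $\b a=\xi a$, and $\la a\ra\in P(\b)\cap P(\s)$. Hence $n_\b(\s)\le|P(\b)\cap P(\s)|$. The same holds for $\g$, and therefore
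\begin{equation}\label{pairs}
|\cS|\,\EE(n_\b n_\g)\le\sum_{x\in P(\b)}\ \sum_{y\in P(\g)}N(x,y).
\end{equation}

We count the special pairs in this sum. A line $v^\perp$ meets $P(\b)$ in $q+1$ points if $v\in P(\b)$. Otherwise the line is not fixed by $\b$, and it meets $P(\b)$ in at most one point. The same applies to $P(\g)$.

(1) {\it Equal pairs.} The fixed points of the nonscalar linear map $\b\g$ lie in the union of a line and a point. So $|P(\b)\cap P(\g)|\le q+2$.

(2) {\it Orthogonal pairs.} By (1), their number is
$$\sum_{x\in P(\b)}|x^\perp\cap P(\g)|\le(q^2+q+1)+q(q+2)=2q^2+3q+1.$$

(3) {\it Pairs on a tangent line.} By the Cauchy--Schwarz inequality, their number is at most
$$\sum_{v\ {\rm isotropic}}|v^\perp\cap P(\b)|\,|v^\perp\cap P(\g)|\le(q+1)^3+(q^3-q).$$

By Lemma~\ref{two}, the right side of Eq(\ref{pairs}) is now at most
\begin{align*}
&(q+1)(q^2+q+1)^2+q^2(q+1)(q+2)\\
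&\qquad+3q^2(2q^2+3q+1)+2q\big((q+1)^3+q^3-q\big)\\
&=q^5+14q^4+23q^3+14q^2+5q+1\ \le\ q^5+14.1q^4,
\end{align*}
as $q\ge289$. Since $|\cS|>q^5$, we get $\EE(n_\b n_\g)\le1+14.1/q$. Finally, Eq(\ref{moments}) gives
$\EE(\rho_\b\rho_\g)=\EE(n_\b n_\g)-1-\EE(\rho_\b)-\EE(\rho_\g)\le14.1/q$.
\qed

\end{document}
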